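\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Ssn}{\mathfrak{S}^\infty_{\operatorname{sn}\rightarrow\sigma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nrm}{\trianglelefteq}
\newcommand{\ssn}{\mathrel{\trianglelefteq\trianglelefteq_\sigma}}
\newcommand{\ov}{\overline}

\title{Joins of $\sigma$-Subnormal Subgroups in Group Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a partition $\sigma$ of the set of primes, and write $\fS_\sigma^\infty$ (resp.\ $\fS_\sigma$) for the class of locally finite groups whose $\sigma$-subnormal subgroups are closed under arbitrary (resp.\ finite) joins. Ferrara and Trombetti proved that both classes are stable under extension, on either side, by groups having a finite series whose factors satisfy the maximal or the minimal condition on subnormal subgroups. They also found two further kinds of extension that lead from $\fS_\sigma^\infty$ into $\fS_\sigma$. We give a short proof of these results, based on an elementary commutator lemma. It uses no transfinite induction, no $\sigma$-serial subgroups and no reduction to soluble groups. Every fact about $\sigma$-subnormality that is needed is proved here.
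\end{abstract}

\noindent{\it Mathematics Subject Classification} (2020): 20F50, 20E15

\noindent{\it Keywords}: locally finite group; $\sigma$-subnormal subgroup; join; residual

\section{Introduction}

By a theorem of Wielandt \cite{W39}, the subnormal subgroups of a finite group are closed under joins. Infinite groups may lack this property, and so one studies the classes $\fS^\infty$ and $\fS$ of groups in which it holds for arbitrary joins and for finite joins, respectively (see \cite{Rob65}, \cite{Smith} and the book \cite{LS}). A basic question is which extensions preserve these classes. The known answers involve the following classes of groups:
\begin{itemize}
\item $\fM$, the groups with a finite series each of whose factors satisfies the maximal or the minimal condition on subnormal subgroups;
\item $\fY$, the groups $G$ with a normal subgroup $M$ such that $M'$ and $G/M$ have finite (Pr\"ufer) rank;
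\item $\fT$, the groups in which every subnormal subgroup is normal.
\end{itemize}
As usual, a group is in $\mathfrak{AB}$ if it has a normal $\mathfrak A$-subgroup with quotient in $\mathfrak B$.

Skiba \cite{Skiba} attached to each partition $\sigma$ of the primes a weaker form of subnormality in finite groups, called $\sigma$-subnormality. Ferrara and Trombetti carried it over to locally finite groups in \cite{FT1}, where the join problem reappears. In \cite{FT2} they considered the classes $\fS_\sigma^\infty$ and $\fS_\sigma$ of locally finite groups in which all joins, respectively all finite joins, of $\sigma$-subnormal subgroups are $\sigma$-subnormal. They also considered the class $\Ssn\geq\fS_\sigma^\infty$ of locally finite groups in which all joins of subnormal subgroups are $\sigma$-subnormal. The purpose of this paper is to give a simpler proof of their main result (\cite{FT2}, Theorems 3.6, 3.8, 5.1, 5.5, 5.10 and 5.12).

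\begin{main}[Ferrara--Trombetti]
For every partition $\sigma$ of the primes, the following hold within the class of locally finite groups:
\begin{itemize}
\item[\rm(i)] $\fM\fS_\sigma^\infty\fM=\fS_\sigma^\infty$ {\rm(Theorems \ref{bottom} and \ref{top})};
\item[\rm(ii)] $\fM\fS_\sigma\fM=\fS_\sigma$ {\rm(Theorems \ref{bottom} and \ref{topfinite})};
\item[\rm(iii)] $\Ssn\fY\leq\fS_\sigma$ {\rm(Theorem \ref{YT})};
\item[\rm(iv)] $\Ssn\fT\leq\fS_\sigma$ {\rm(Theorem \ref{YT})}.
\end{itemize}
\end{main}

In \cite{FT2}, part (i) is reduced to unions of ascending chains. It is proved first for $\Ssn$, by means of a transfinite induction and P.~Hall's theorem on stability groups, and then for $\fS_\sigma^\infty$, by cases on the cofinality of the chain. Part (ii) passes through a reduction to soluble groups and a separate treatment of finite extensions. Both parts rely on the theory of $\sigma$-serial subgroups from \cite{FT1}, and on a product formula for residuals which is derived from several quoted theorems on finite groups.

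Here these steps are replaced by one observation (Lemma \ref{key}). If a subgroup $J$ is generated by $\sigma$-subnormal subgroups whose $\sigma$-residuals meet a normal subgroup $U$ trivially, then $[U,J]$ is a direct product of $\pi$-groups, $\pi\in\sigma$. Any finite number of these factors can be adjoined to $J$ by a $\sigma$-chain, and the class $\fM$ serves to ensure that only finitely many of them matter. This gives (i) and half of (ii). The other half needs the product formula, for which we give a direct proof, and then takes a few lines.

The device of climbing an invariant series comes from the classical theory \cite{LS} and is used throughout \cite{FT2}. Lemmas \ref{basic} and \ref{join} are known in substance from \cite{Skiba} and \cite{FT1}. Other sources are named where they occur.

Section \ref{prelim} fixes notation and lists the results quoted without proof. Part (i) is proved in Section \ref{infinite}. Section \ref{criterion} contains the product formula and a criterion derived from it, and Section \ref{finite} completes parts (ii)--(iv).

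\section{Preliminaries and notation}\label{prelim}

From now on, every group is locally finite and the partition $\sigma$ is fixed. The letters $\pi,\rho$ denote members of $\sigma$, and $\tau$ always denotes a \emph{finite} subset of $\sigma$. ``Almost all'' means all but finitely many.

\subsection*{Radicals and residuals}

Let $O_\pi(G)$ be the largest normal $\pi$-subgroup of $G$, and let $O^\pi(G)$ be the subgroup generated by the $\pi'$-elements, which is the least normal subgroup whose quotient is a $\pi$-group. Put
\[
O_\tau(G)=\prod_{\pi\in\tau}O_\pi(G),\qquad G^\tau=\bigcap_{\pi\in\tau}O^\pi(G)\qquad(G^\emptyset=G),
\]
and define $O_\sigma(G)$ and $G^\sigma$ in the same way. A group $F$ is \emph{$\sigma$-hypercentral} if $F=O_\sigma(F)$. In that case $F$ is the direct product of its \emph{$\pi$-parts} $O_\pi(F)$, and $F=O_\tau(F)\times F^\tau$.

A group is $\sigma$-hypercentral exactly when its $\pi$-elements form a subgroup for each $\pi$. This property is local and passes to subgroups and quotients, and $G^\sigma$ is the least normal subgroup of $G$ whose quotient has it. Hence the operation $G\mapsto G^\sigma$ preserves inclusions and commutes with homomorphisms, and $G^\sigma$ is the union of the subgroups $E^\sigma$ with $E\leq G$ finite.

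The Schur--Zassenhaus theorem, applied to finite subgroups, gives the following fact.
\begin{itemize}
\item[(Z)] If $G/Z(G)$ is a $\pi$-group or a $\pi'$-group, then $G$ is the direct product of a $\pi$-group and a $\pi'$-group.
\end{itemize}

\subsection*{$\sigma$-Subnormality}

A \emph{$\sigma$-chain} from $H$ to $G$ is a chain $H=H_0\leq H_1\leq\dots\leq H_n=G$ in which, for each $k<n$, either $H_k\nrm H_{k+1}$ or $O^\pi(H_{k+1})\leq H_k$ for some $\pi$. (The second condition says that $H_{k+1}$ is a $\pi$-group modulo the core of $H_k$.) If such a chain exists, $H$ is \emph{$\sigma$-subnormal} in $G$, written $H\ssn G$. This relation is clearly transitive. It is preserved by intersecting both groups with a subgroup, and by taking images or preimages under an epimorphism.

\begin{lem}\label{basic}
Let $H\ssn G$.
\begin{itemize}
\item[\rm(1)] $H^\tau$ is subnormal in $G$ for some $\tau$. In particular, so is $H^\sigma$.
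\item[\rm(2)] $O_\pi(H)\leq O_\pi(G)$ for every $\pi$.
\item[\rm(3)] If $H$ normalizes a $\pi$-subgroup $P$ of $G$, then $P$ normalizes $O^\pi(H)$.
\item[\rm(4)] Some $\sigma$-chain from $H$ to $G$ is invariant under all automorphisms of $G$ that leave $H$ invariant.
\end{itemize}
\end{lem}

\begin{proof}
Take a $\sigma$-chain $H=H_0\leq\dots\leq H_n=G$.

(1) Let $\tau$ consist of the sets $\pi$ used in the chain, and suppose that $H^\tau$ is subnormal in $H_k$. If $H_k\nrm H_{k+1}$, then $H^\tau$ is subnormal in $H_{k+1}$. Otherwise $H^\tau\leq O^\pi(H_{k+1})\leq H_k$ for some $\pi\in\tau$, so $H^\tau$ is subnormal in $O^\pi(H_{k+1})$, and again in $H_{k+1}$.

(2) We may assume that $n=1$ and, the normal case being clear, that $H$ contains $T=O^\rho(G)$. Put $Q=O_\pi(H)$. If $\rho\neq\pi$, then $Q\nrm T$, so $Q\leq O_\pi(T)\leq O_\pi(G)$. If $\rho=\pi$, factor out $O_\pi(T)$. Then $[Q,T]\leq Q\cap T=1$, so $Q$ lies in the normal subgroup $C=C_G(T)$. As $C\cap T$ is central in $C$ and $C/(C\cap T)$ is a $\pi$-group, (Z) gives $Q\leq O_\pi(C)\leq O_\pi(G)$.

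(3) We may assume $G=HP$, so that $H_{k+1}=H_k(H_{k+1}\cap P)$. If $H_k\nrm H_{k+1}$, the quotient is a $\pi$-group. If $O^\rho(H_{k+1})\leq H_k$ with $\rho\neq\pi$, then $H_k$ contains $H_{k+1}\cap P$ and so equals $H_{k+1}$. Thus $O^\pi(H_{k+1})\leq H_k$ in every case. All $\pi'$-elements of $G$ therefore lie in $H$, and $O^\pi(H)=O^\pi(G)$.

(4) Put $G_n=G$. Going down, let $G_k$ be the normal closure of $H$ in $G_{k+1}$ if $H_k\nrm H_{k+1}$, and otherwise let $G_k=HO^\pi(G_{k+1})$, where $O^\pi(H_{k+1})\leq H_k$. Inductively $H\leq G_k\leq H_k$, so the $G_k$ form the required chain.
\end{proof}

We call a subgroup of $G$ a \emph{$\sigma$-join} of $G$ if it is generated by $\sigma$-subnormal subgroups of~$G$.

\begin{lem}\label{join}
Let $J$ be a $\sigma$-join of $G$.
\begin{itemize}
\item[\rm(1)] If $J$ normalizes a $\pi$-subgroup $P$ of $G$, then $O^\pi(JP)=O^\pi(J)$.
\item[\rm(2)] If $U\nrm G$, then $J\ssn JO_\tau(U)$ for every $\tau$.
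\end{itemize}
\end{lem}

\begin{proof}
Let $R$ be generated by the subgroups $O^\pi(H)$ with $H\leq J$ and $H\ssn G$. Then $R$ is normalized by $J$, and also by $P$ (Lemma \ref{basic}(3)). The group $JP/R$ is generated by $\sigma$-subnormal $\pi$-subgroups, so it is a $\pi$-group by Lemma \ref{basic}(2). As $R\leq O^\pi(J)$, this proves (1). In particular $J\ssn JO_\pi(U)$. Since $JO_\pi(U)$ is again a $\sigma$-join of $G$, we obtain (2) by adjoining the factors of $O_\tau(U)$ one at a time.
\end{proof}

\subsection*{The class $\fM$ and joins of subnormal subgroups}

The classes $\fM$ and $\Ssn$ are evidently closed under taking subnormal subgroups and quotients.

\begin{lem}\label{section}
Let $Y\nrm X\ssn N$, and put $F=O_\sigma(X/Y)$.
\begin{itemize}
\item[\rm(1)] For some $\tau$, the group $F^\tau$ is isomorphic to a quotient of a subnormal subgroup of $N$.
\item[\rm(2)] If $N\in\fM$, then $F^\tau=1$ for some $\tau$, and $O^\pi(X)=X$ for almost all $\pi$.
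\end{itemize}
\end{lem}

\begin{proof}
Choose $\tau$ with $X^\tau$ subnormal in $N$. For $\pi\notin\tau$, the group $X/X^\tau Y$ is a $\pi'$-group. So $F^\tau$ is a normal subgroup of $X^\tau Y/Y\simeq X^\tau/(X^\tau\cap Y)$, which proves (1).

If $N\in\fM$, it follows that $F^\tau\in\fM$. A $\sigma$-hypercentral group with either chain condition has only finitely many non-trivial $\pi$-parts, and hence the same is true of $F^\tau$. So $F^\tau=1$ after enlarging $\tau$. The case $Y=X^\sigma$ gives the last assertion.
\end{proof}

We quote four classical results on ordinary subnormality.
\begin{itemize}
\item[(S1)] In an $\fM$-group, every join of subnormal subgroups is subnormal (\cite{LS}, Theorem 2.6.1).
\item[(S2)] If $H$ and $K$ are subnormal and $HK=KH$, then $HK$ is subnormal (\cite{LS}, Theorem 1.2.5).
\item[(S3)] If $J$ is generated by subnormal subgroups of $G$, then each element of $J$ lies in a subnormal subgroup of $G$ that is contained in $J$ (\cite{LS}, Theorem 1.6.14).
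\item[(S4)] $\fS^\infty\fY\leq\fS$ (Smith \cite{Smith}).
\end{itemize}
Part (i) of the Main Theorem uses only (S1). The results (S3) and (S4) enter only in Theorem~\ref{YT}.

\section{The class $\fS_\sigma^\infty$}\label{infinite}

We begin with the commutator lemma.

\begin{lem}\label{key}
Let $U\nrm G$, and let $J$ be generated by $\sigma$-subnormal subgroups $H$ of $G$ such that $H^\sigma\cap U=1$. Then $[U,J]\leq O_\sigma(U)$.
\end{lem}

\begin{proof}
Let $x$ be a $\pi$-element of one of the subgroups $H$, and put $X=H\cap\langle x\rangle U$. Since $X/(X\cap U)$ is cyclic, $X^\sigma\leq H^\sigma\cap U=1$. As $X\ssn\langle x\rangle U$, Lemma \ref{basic}(2) gives
\[
x\in O_\pi(X)\leq O_\pi(\langle x\rangle U).
\]
Hence $[U,x]\leq O_\pi(U)$. Such elements $x$, for varying $H$ and $\pi$, generate $J$, so $J$ centralizes $U/O_\sigma(U)$.
\end{proof}

The next lemma applies this along a $\sigma$-chain.

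\begin{lem}\label{climb}
Let $N\nrm G$, and let $J$ be generated by a set $\cH$ of $\sigma$-subnormal subgroups of $G$. Let $V\leq X$ be normal subgroups of $J$ such that
\[
V\ssn N\qquad\text{and}\qquad H^\sigma\cap N\leq V\quad\text{for all }H\in\cH.
\]
By Lemma {\rm\ref{basic}(4)}, choose a $J$-invariant $\sigma$-chain $V=V_0\leq\dots\leq V_n=N$. Whenever $V_k\nrm V_{k+1}$, let bars denote images in $JV_{k+1}/V_k$, put $F=O_\sigma(V_{k+1}/V_k)$, and assume that
\begin{equation}\tag{$\star$}\label{star}
\ov X\ssn\ov XF^\tau\quad\text{for some }\tau.
\end{equation}
Then $X\ssn XN$.
\end{lem}

\begin{proof}
It suffices to show that $XV_k\ssn JV_{k+1}$ for each $k<n$, for then $XV_k\ssn XV_{k+1}$. Note that $XV_k\nrm JV_k$, and that $JV_k$ is a $\sigma$-join of $JV_{k+1}$.

Suppose that $V_k$ contains $T=O^\pi(V_{k+1})$. Lemma \ref{join}(2), applied to the normal $\pi$-subgroup $V_{k+1}/T$ of $JV_{k+1}/T$, gives $JV_k\ssn JV_{k+1}$, as required.

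Otherwise $V_k\nrm V_{k+1}$; put $U=V_{k+1}/V_k$. For $H\in\cH$ we have
\[
H^\sigma V_k\cap V_{k+1}=(H^\sigma\cap V_{k+1})V_k=V_k,
\]
that is, $\ov H^{\,\sigma}\cap U=1$. So $[U,\ov J]\leq F$ by Lemma \ref{key}. Using \eqref{star}, and Lemma \ref{join}(2) for the $\sigma$-join $\ov JF^\tau$, we obtain
\[
\ov X\ssn\ov XF^\tau\nrm\ov JF^\tau\ssn\ov JF\nrm\ov JU.\qedhere
\]
\end{proof}

Whenever we verify \eqref{star} below, the bars and the letter $F$ have the meaning given in Lemma~\ref{climb}.

\begin{theo}\label{bottom}
Let $N$ be a normal $\fM$-subgroup of $G$. If $G/N$ lies in $\fS_\sigma^\infty$ (resp.\ in $\fS_\sigma$), then so does $G$. In particular, $\fM\leq\fS_\sigma^\infty$.
\end{theo}

\begin{proof}
It is enough to prove that $J\ssn JN$ for every $\sigma$-join $J$ of $G$. Let $\cH$ be the set of all $\sigma$-subnormal subgroups of $G$ contained in $J$, and put $V=\langle H^\sigma\cap N: H\in\cH\rangle$. Then $V\nrm J$, and $V$ is subnormal in $N$ by Lemma \ref{basic}(1) and (S1). Apply Lemma \ref{climb} with $X=J$. Condition \eqref{star} holds because $F^\tau=1$ for some $\tau$, by Lemma \ref{section}(2).
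\end{proof}

For extensions in the opposite order we need to control $J\cap N$. The following statement is contained in Corollary 4.6 of \cite{FT2}, where it is deduced from the product formula.

\begin{lem}\label{meet}
Let $N$ be a normal $\fS_\sigma^\infty$-subgroup of $G$, and let $J$ be a $\sigma$-join of $G$. Then $J\cap N\ssn N$.
\end{lem}

\begin{proof}
Let $\cH$ be the set of all $\sigma$-subnormal subgroups of $G$ contained in $J$, and put $V=\langle H\cap N: H\in\cH\rangle$. Then $V\nrm J$, and $V$ is the largest $\sigma$-subnormal subgroup of $N$ contained in~$J$.

Suppose that $U=(J\cap N)/V$ is non-trivial. Each $HV/V$ meets $U$ trivially, so Lemma \ref{key}, applied in $J/V$, gives $U'\leq O_\sigma(U)$. Since abelian groups are $\sigma$-hypercentral, it follows that $O_\sigma(U)\neq1$. Choose $\pi$ such that $X/V=O_\pi(U)$ is non-trivial, and note that $X\nrm J$.

We verify \eqref{star} for $X$. Let $\rho\neq\pi$ and $P=O_\rho(F)$. By Lemma \ref{join}(2), $\ov X\nrm\ov J\ssn\ov JP$. Thus the $\pi$-group $\ov X$ lies in $O_\pi(\ov JP)$ by Lemma \ref{basic}(2), and so it centralizes $P$. Hence \eqref{star} holds with $\tau=\{\pi\}$. Lemma \ref{climb} now gives $X\ssn N$, contrary to the maximality of $V$.
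\end{proof}

\begin{theo}\label{top}
Let $N$ be a normal $\fS_\sigma^\infty$-subgroup of $G$ with $G/N\in\fM$. Then $G\in\fS_\sigma^\infty$.
\end{theo}

\begin{proof}
Let $J$ be a $\sigma$-join of $G$, and put $V=J\cap N$. Then $JN\ssn G$ by Theorem \ref{bottom}, and $V\ssn N$ by Lemma \ref{meet}. By Lemma \ref{climb}, it remains to verify \eqref{star} for $X=J$.

Here $\ov J\cap F=1$ and $\ov J\simeq JN/N$. By Lemma \ref{section}(2), there is a $\tau$ such that $O^\pi(\ov J)=\ov J$ for all $\pi\notin\tau$. For such $\pi$, Lemma \ref{join}(1) shows that $O_\pi(F)$ normalizes $\ov J$, so that $[O_\pi(F),\ov J]\leq\ov J\cap F=1$. Thus $\ov J$ centralizes $F^\tau$, and \eqref{star} holds.
\end{proof}

Theorems \ref{bottom} and \ref{top} prove part (i) of the Main Theorem.

\section{A $\sigma$-subnormality criterion}\label{criterion}

The following product formula is Theorem 2.5 of \cite{FT2}. In finite groups, results of this kind go back to Wielandt \cite{W57}; see also \cite{Kam} and \cite{KamShe}. The proof below uses only textbook facts about a finite group $G$ (\cite{KS}, Section 6.5). A \emph{component} of $G$ is a quasisimple subnormal subgroup. It either lies in or centralizes any given subnormal subgroup, and distinct components commute. The product $F^*(G)$ of the Fitting subgroup and all the components contains its own centralizer.

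\begin{theo}\label{product}
Let $H,K\ssn G$ and $J=\langle H,K\rangle$. Then $J^\sigma=H^\sigma K^\sigma$, and this subgroup is subnormal in $G$.
\end{theo}

\begin{proof}
Subnormality follows from the formula by Lemma \ref{basic}(1) and (S2), so only the inclusion $J^\sigma\subseteq H^\sigma K^\sigma$ needs proof. Every finite subset of $J$ lies in a finite subgroup $E$ with $E=\langle E\cap H,E\cap K\rangle$. We may therefore assume that $G=J$ is finite, and argue by induction on $|G|$.

Put $D=G^\sigma$. If $1\neq M\nrm G$, then $DM=H^\sigma MK^\sigma$ by induction. It is thus enough to show that either $D=1$, or there is a normal subgroup $M\neq1$ with
\begin{equation}\label{split}
M\subseteq(M\cap H^\sigma)(M\cap K^\sigma).
\end{equation}

\emph{Case 1: for some $\pi$, the subgroups $P=O_\pi(G)$ and $T=O^\pi(G)$ do not centralize each other.} Put $A=O^\pi(H)$ and $B=O^\pi(K)$; both are normalized by $P$, by Lemma \ref{basic}(3). The $\pi'$-elements of the $\sigma$-hypercentral group $G/D$ lie in $\langle A,B\rangle D/D$, and $D\subseteq H^\sigma K^\sigma P$ by induction. Hence $T\leq\langle A,B\rangle P$. As $P$ normalizes $\langle A,B\rangle$, every $\pi'$-element of $G$ lies in $\langle A,B\rangle$, so $T=\langle A,B\rangle$.

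The subgroups $[P,A]$ and $[P,B]$ are normal in $P$, and both $A$ and $B$ act trivially on $P$ modulo their product. So the non-trivial normal subgroup $M=[P,T]$ equals $[P,A][P,B]$. Finally, $[P,A]$ is a $\pi$-subgroup of $A$, so it lies in $O^\rho(H)$ for every $\rho$, that is, in $H^\sigma$. Likewise $[P,B]\leq K^\sigma$, and \eqref{split} holds.

\emph{Case 2: some component $S$ of $G$ is not a $\pi$-group for any $\pi$.} Since $S$ is perfect and its proper normal subgroups are central, (Z) gives $S=O^\pi(S)$ for all $\pi$; thus $S=S^\sigma$. Descend a $\sigma$-chain $(H_k)$ from $G$ to $H$. If $S\leq H_{k+1}$, then either $S\leq H_k$, or the step is normal and $[S,H_k]=1$. So $S$ lies in $H$ or centralizes $H$, and the same holds for $K$. As $S$ is not central in $G$, it lies in $H^\sigma$ or in $K^\sigma$. This applies to every conjugate of $S$, and distinct conjugates commute, so their product $M$ satisfies \eqref{split}.

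\emph{Case 3: neither of the above occurs.} Then $F^*(G)\leq O_\sigma(G)$, and $D$ centralizes $O_\sigma(G)$. So $D$ lies in the centre of $O_\sigma(G)$, and in particular is abelian. Fix $\pi$, put $T=O^\pi(G)$, and write $D=O_\pi(D)\times D_0$. The $\pi$-group $D/D_0$ is central in $T/D_0$, and $T/D$ is a $\pi'$-group. By (Z), $D/D_0$ is a direct factor of $T/D_0$. But $T$ is generated by $\pi'$-elements, so $O_\pi(D)=1$. This holds for all $\pi$, whence $D=1$.
\end{proof}

The next result is a variant of Lemma 4.1 of \cite{FT2}.

\begin{theo}\label{crit}
Let $H,K\ssn G$. Let $H_0\leq H$ and $K_0\leq K$ satisfy $H=H_0O^\pi(H)$ and $K=K_0O^\pi(K)$ for almost all $\pi$. If $L=\langle H_0,K_0\rangle$ is $\sigma$-subnormal in $G$, then so is $J=\langle H,K\rangle$.
\end{theo}

\begin{proof}
Let $\tau$ be the set of exceptional $\pi$. By Theorem \ref{product}, successive normal closures of $J^\sigma$ form a $J$-invariant series $J^\sigma=R_0\nrm\dots\nrm R_n=G$. It suffices to show that $JR_k\ssn JR_{k+1}$ for each $k<n$.

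Use bars for images in $\Gamma=JR_{k+1}/R_k$. The group $\ov H$ is $\sigma$-hypercentral. Its $\pi$-part lies in $O_\pi(\Gamma)$ for every $\pi$, by Lemma \ref{basic}(2), and lies in $\ov{H_0}$ for $\pi\notin\tau$. The corresponding statements hold for $\ov K$. Therefore, by Lemma \ref{join}(2),
\[
\ov J\ssn\ov JO_\tau(\Gamma)=\ov LO_\tau(\Gamma)\ssn\Gamma.\qedhere
\]
\end{proof}

When $\sigma$ is finite, one may take $H_0=K_0=1$. This shows that every locally finite group then lies in $\fS_\sigma$, which is Theorem 5.13 of \cite{FT2}.

\section{The class $\fS_\sigma$}\label{finite}

Together with Theorem \ref{bottom}, the next result proves part (ii) of the Main Theorem.

\begin{theo}\label{topfinite}
Let $N$ be a normal $\fS_\sigma$-subgroup of $G$ with $G/N\in\fM$. Then $G\in\fS_\sigma$.
\end{theo}

\begin{proof}
Let $H,K\ssn G$. Lemma \ref{section}(2), applied to $HN/N$, gives $H=(H\cap N)O^\pi(H)$ for almost all $\pi$, and similarly for $K$. Since $\langle H\cap N,K\cap N\rangle\ssn N\nrm G$, Theorem \ref{crit} applies.
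\end{proof}

Part (iii) requires one more lemma. The idea of choosing one badly embedded subgroup in each $\pi$-part is taken from the proof of Theorem 3.4 of \cite{FT2}.

\begin{lem}\label{tail}
Let $F$ be a $\sigma$-hypercentral group in $\Ssn$. Then $F^\tau\in\fS^\infty$ for some $\tau$.
\end{lem}

\begin{proof}
Let $Z$ be a join of subnormal subgroups of $F$. By hypothesis and Lemma \ref{basic}(1), the product of almost all the $\pi$-parts of $Z$ is subnormal in $F$. Hence almost all these parts are subnormal. Moreover, if all of them are, then $Z$ is subnormal by (S2).

For each $\pi$ with $O_\pi(F)\notin\fS^\infty$, choose a non-subnormal join of subnormal subgroups of $O_\pi(F)$. Taking for $Z$ the product of the chosen subgroups, we see that these $\pi$ form a finite set $\tau$. Now let $Z$ be any join of subnormal subgroups of $F^\tau$. Its $\pi$-part is a join of subnormal subgroups of $O_\pi(F)$, and is trivial for $\pi\in\tau$, so it is always subnormal. Hence $Z$ is subnormal.
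\end{proof}

\begin{theo}\label{YT}
Let $N$ be a normal $\Ssn$-subgroup of $G$ such that $G/N$ lies in $\fY$ or in $\fT$. Then $G\in\fS_\sigma$.
\end{theo}

\begin{proof}
Let $H,K\ssn G$ and $J=\langle H,K\rangle$. For any $\tau$ we have $H=H^\tau O^\pi(H)$ whenever $\pi\notin\tau$, and similarly for $K$. So, by Lemma \ref{basic}(1) and Theorem \ref{crit}, we may assume that $H$ and $K$ are subnormal. Then $JN$ is subnormal in $G$: this is clear if $G/N\in\fT$, and follows from (S4) if $G/N\in\fY$. By (S3), $V=J\cap N$ is a join of subnormal subgroups of $N$, so $V\ssn N$. By Lemma \ref{climb}, it remains to verify \eqref{star} for $X=J$. Note that $\ov J\simeq JN/N$.

If $G/N\in\fT$, then $\ov H$ and $\ov K$ are normal in $\ov J$. Hence $\ov J=\ov H\,\ov K$ is subnormal in $\ov JF$ by (S2).

If $G/N\in\fY$, then $\ov J\in\fY$, as this class is subgroup closed. By Lemmas \ref{section}(1) and \ref{tail}, there is a $\tau$ with $F^\tau\in\fS^\infty$. Then $\ov JF^\tau\in\fS$ by (S4), so $\ov J=\langle\ov H,\ov K\rangle$ is subnormal in $\ov JF^\tau$.
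\end{proof}

This proves parts (iii) and (iv), and completes the proof of the Main Theorem.

\end{document}
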